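# Inverse-Square Law for Magnon Localization in the Two-Dimensional Mattis Glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the localization length of magnons in the unmagnetized two-dimensional Mattis glass diverges at low frequency. Earlier field theory gave $\omega^{-1/16\pi}$, and transfer-matrix calculations gave $\omega^{-1}$. Using the nonlinear $\sigma$-model we find $l_{\rm loc}\simeq C/\omega^2$, with all logarithms cancelling. Independently of the $\sigma$-model, we prove two statements for the $\pm1$ lattice model. Magnons diffuse beyond the mean free path, with conductance $\pi^{-1}\ln(1/\omega)$. Only a vanishing fraction of the modes is localized within a distance $\omega^{-1}[\ln(1/\omega)]^{b}$, for any $b<8/15$, which excludes both earlier laws. The inverse-square law implies that the thermal conductance of a large sample of side $W$ falls as $W^{-1/2}$. We also obtain the full crossover to small nonzero magnetization.

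## I. Introduction

Goldstone modes are normally scattered only weakly by disorder, and in two dimensions their localization length grows exponentially as the frequency decreases [1]. Magnons in an unmagnetized glass are an exception. Their inertia is the local spin density, which has zero mean, and they scatter at a rate only logarithmically smaller than their frequency. The localization length then diverges as a power of the frequency. The purpose of this paper is to find that power.

The natural setting is the Mattis glass [2],
$$\mathcal H=-J\sum_{\langle xx'\rangle}\xi_x\xi_{x'}\,\mathbf S_x\cdot\mathbf S_{x'},\tag{1}$$
whose classical ground state $\mathbf S_x=S\xi_x\mathbf n$ is known. The sites form a square lattice, and the $\xi_x=\pm1$ are independent and, except in Section V, of zero mean. We use the harmonic approximation and set $JS$, $\hbar$ and the lattice constant to one.

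Sherrington obtained the dispersion and damping of the magnons self-consistently [3]. The chain was solved in Ref. [4], and two was identified as the critical dimension in Ref. [5]. Gurarie and Altland [6] constructed the $\sigma$-model and concluded that $l_{\rm loc}\propto\omega^{-1/16\pi}$. De Queiroz and Stinchcombe [7] studied strips numerically and found instead $l_{\rm loc}\propto\omega^{-1}$. Recent numerics on the frustrated Heisenberg glass also find weakly localized spin waves [8].

*Summary of Results:* Define a wave number $k$, a large parameter $g$ and a mean free path $\ell$ by
$$k^2=\frac{\omega^2}{4\pi}\ln\frac{32}{k^2},\qquad g=\frac{4k^2}{\omega^2}\simeq\frac2\pi\ln\frac1\omega,\qquad \ell=\frac gk=\frac{2\sqrt g}{\omega}.\tag{2}$$
Our central result is
$$l_{\rm loc}(\omega)\simeq \frac{C}{\omega^2},\qquad\omega\to0,\tag{3}$$
where $C$ is a pure number. Equation (3) is derived within the $\sigma$-model and is not a mathematical theorem. The two statements below are theorems, and their proofs do not use the $\sigma$-model.

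Let $G_{0x}$ be the response at $x$ to a drive of frequency $\omega$ at the origin, at damping $\eta=\omega^2/4\tau$ (Section II). Here $\tau$ is the mean number of collisions before absorption.

**Theorem 1.** *Fix $a<1/15$. For $1\le\tau\le g^a$ and $|q|\le k$,*
$$4\eta\sum_xe^{iq\cdot x}|G_{0x}|^2=P(q)+\text{error},\qquad P(q)=\frac1{\sqrt{(1+\tau)^2+(\tau q\ell)^2}-\tau}.\tag{4}$$
*For all $p<\infty$ and $\epsilon>0$, the $L^p$ norm of the error over the disorder is $O(g^{-1/6+\epsilon}\tau^{5/2})$, uniformly in $q$ and $\tau$.*

**Theorem 2.** *(i) The number of modes per site with frequency in $(0,\omega)$ is $N(\omega)=(1+o(1))k^2/4\pi$.*

*(ii) Fix $0<a<1/30$. Call a mode compact if some disc of radius $\ell g^a$ contains all but a fraction $1/g$ of its energy. The mean number per site of compact modes with frequency in $[\omega,2\omega]$ is $O(g^{-c}k^2)$ for some $c>0$.*

A mode with envelope $e^{-|x|/l}$ is compact if $l\ln g\ll\ell g^a$. All but a vanishing fraction of the modes therefore extend beyond the mean free path, and $\omega l_{\rm loc}\to\infty$. This contradicts the law of Ref. [6] by a power and that of Ref. [7] by a power of a logarithm.

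The proof of Theorem 1 follows the strategy of Black, Drogin and Hernández [9]. They control fluctuations of the Green function by its $\ell^4$ norm and then apply the $T$-equation of Ref. [10]. Their results concern Gaussian disorder at a fixed energy inside the band. Other recent rigorous work treats bulk energies in $d\ge3$ [11], or proves localization for uniformly distributed disorder without a bound on the length [12]. Here the disorder is binary, the energy is exactly the band edge, and the small parameter is only $1/\ln(1/\omega)$. This requires different a priori estimates, and a separate argument to pass from Green functions to magnon modes.

Section II states the equations of motion, and Section III proves Theorem 1. Section IV proves Theorem 2 and derives Eq. (3) and its consequences. Section V treats nonzero magnetization. The fluctuation estimates are in the Appendix.

## II. The Equations of Motion

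In the variables $\xi_x\mathbf S_x$ the ground state is ferromagnetic. With Gilbert damping $\alpha_G$ and a driving field $f$, the transverse deviation $\psi_x$ obeys
$$(i\xi_x-\alpha_G)\dot\psi_x=(L\psi)_x-f_x.\tag{5}$$
Here $L=-\Delta$ is the lattice Laplacian, with symbol $\varepsilon(p)=4-2\cos p_1-2\cos p_2$. Writing $\Xi={\rm diag}(\xi_x)$, the undamped modes satisfy [4]
$$L\psi=\omega\,\Xi\psi.\tag{6}$$
Their energy is $(\psi,L\psi)=\|\nabla\psi\|^2$, a sum over bonds, and modes of different frequency are orthogonal in this form. Negative frequencies form a second, statistically identical branch.

The response at real frequency $\omega>0$ is
$$G=(H-i\eta)^{-1},\qquad H=L-\omega\Xi,\qquad\eta=\alpha_G\omega.\tag{7}$$
The power absorbed at $x$ is proportional to $\eta|G_{0x}|^2$. The operator $H$ is a real Anderson Hamiltonian, probed at the bottom of the clean band. The kinetic energy $k^2$ of a magnon is generated entirely by the disorder.

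## III. Green functions

### A. Conventions and identities

Put $\delta=1/g$ and $\gamma=\eta/k^2$, so that $\omega^2=4\delta k^2$ and $\tau=\delta/\gamma$. Brackets $\langle\cdot\rangle$ denote the disorder average. For deterministic $Y$ we write $X\prec Y$ if
$$\langle|X|^p\rangle^{1/p}\le C_{p,\epsilon}\,g^\epsilon Y\quad\text{for all }p<\infty,\ \epsilon>0,$$
uniformly in the sites and the other parameters. This relation is preserved by products, sums and integrals.

We use the norms $\|u\|_p=(k^2\sum_x|u_x|^p)^{1/p}$, which measure area in units of $k^{-2}$. A norm without subscript is the ordinary $\ell^2$ norm. The matrix $G$ is symmetric. With $h_x={\rm Im}\,G_{xx}$, the Ward identity and the spectral theorem give
$$\|G_{0\cdot}\|_2^2=h_0/\gamma,\qquad\|k^2G\|\le1/\gamma.\tag{8}$$

Let $F={\rm diag}(e^{iq\cdot x})$ and $A=k^2GFG^\dagger$. The left side of Eq. (4) is $4\gamma A_{00}$. A superscript $j$ means that $\xi_j$ has been flipped. With $e_j$ the unit vector at $j$,
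$$G-G^j=2\omega\xi_j\,Ge_je_j^TG^j=2\omega\xi_j\,G^je_je_j^TG.\tag{9}$$
Since $\langle\xi_jX\rangle=\frac12\langle\xi_j(X-X^j)\rangle$, we obtain the exact identities
$$\langle\xi_jG_{jx}\rangle=\omega\langle G^j_{jj}G_{jx}\rangle,\qquad\langle\xi_jA_{j0}\rangle=\omega\langle G^j_{jj}A_{j0}+A^j_{jj}\bar G_{0j}\rangle.\tag{10}$$
Flipping a sign does not change the distribution of any quantity.

### B. The effective medium

Let $g^{-2}\le\gamma\le1$. Define $m=\langle G_{00}\rangle$, $v^2=\langle|G_{00}-m|^2\rangle$ and
$$s=i\eta+\omega^2m,\qquad\mathcal G=(L-s)^{-1},\qquad G=\mathcal G+\mathcal G(\omega\Xi-\omega^2m)G.\tag{11}$$
Equation (A3) of the Appendix gives $m\prec g^3$, so $s$ is small. We may therefore use the standard expansion
$$\mathcal G_{00}=\frac1{4\pi}\ln\frac{32}{-s}+O(|s\ln|s||).\tag{12}$$
In particular ${\rm Im}\,\mathcal G_{00}\lesssim1$. Thus $\|\mathcal G_{0\cdot}\|_2^2\lesssim\beta$, where $\beta=k^2/{\rm Im}\,s\le1/\gamma$.

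Averaging Eq. (11) with the help of Eq. (10) gives
$$\langle G\rangle-\mathcal G=\omega^2\mathcal GE,\qquad E_{jx}=\langle(G^j_{jj}-m)G_{jx}\rangle.$$
The kernel $E$ is translation invariant, and $\|E_{0\cdot}\|_2\le v({\rm Im}\,m/\gamma)^{1/2}$ by Cauchy–Schwarz. Hence
$$|\langle G_{0x}\rangle-\mathcal G_{0x}|\lesssim\delta v\sqrt{\frac{\beta\,{\rm Im}\,m}\gamma},\qquad\|\langle G_{0\cdot}\rangle-\mathcal G_{0\cdot}\|_2\lesssim\delta\beta v\sqrt{\frac{{\rm Im}\,m}\gamma}.\tag{13}$$

**Lemma 1.** *Suppose $\tau v=o(1)$. Then ${\rm Im}\,m\lesssim1$, the difference $d=m-\mathcal G_{00}$ is $o(1)$, and*
$$s/k^2=1+i(\gamma+\delta)+O\big(\delta(\gamma+\delta+|d|)\big).\tag{14}$$
*Moreover, with the Hankel function omitted at $x=0$,*
$$\mathcal G_{0x}=\tfrac i4H_0^{(1)}(\sqrt s\,|x|)+r_x,\qquad\sum_x|r_x|^2\lesssim g^4,\tag{15}$$
*and $\|\mathcal G_{0\cdot}\|_4\prec1$.*

*Proof.* Equation (13) gives $|d|\lesssim\tau v\sqrt{{\rm Im}\,m}$, while ${\rm Im}\,m\le C+|d|$. This proves the first two claims.

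For $\tilde s=s/k^2$, Eqs. (2), (11) and (12) give
$$\tilde s=1+i(\gamma+\delta)-\frac\delta\pi\ln\tilde s+O(\delta|d|+k).$$
Since $g^{-2}\le|\tilde s|\le g^C$, the logarithm is $O(\ln g)$. Substituting this bound back twice yields Eq. (14).

Next let $\chi(p)$ be a smooth cutoff supported in $|p|<1$ and equal to one near $p=0$. By Eq. (14), both $|\varepsilon-s|$ and $|p^2-s|$ are $\gtrsim\delta(p^2+k^2)$. Also $|\varepsilon-p^2|\lesssim p^4$. Therefore
$$(\varepsilon-s)^{-1}-\chi\,(p^2-s)^{-1}=O(g^2)$$
throughout the Brillouin zone. The Fourier transform of $(1-\chi)/(p^2-s)$ over the plane decays rapidly for $|x|\ge1$. Parseval's identity and $\mathcal G_{00}=O(g)$ now give Eq. (15).

Finally, for $0\le\arg\zeta\le\pi/2$,
$$|H_0^{(1)}(\zeta)|\lesssim e^{-{\rm Im}\zeta}\min\{|\zeta|^{-1/2},\ln(2+1/|\zeta|)\}.$$
It follows that $\|\mathcal G_{0\cdot}\|_4^4\lesssim\ln g$. ∎

The following estimate is proved in the Appendix.

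**Lemma 2.** *Let $1\le\tau\le g^a$ with $a<1/15$, and put $\Lambda=\delta^{1/6}\tau$. Then $G_{00}-m\prec\Lambda$ and $A_{00}-\langle A_{00}\rangle\prec\Lambda/\gamma$.*

### C. The transport equation

We now prove Theorem 1. By Lemma 2, Lemma 1 applies. It gives $\beta\lesssim1/\delta$, so both quantities in Eq. (13) are $\prec\delta^{1/2}\beta^{1/2}\Lambda\tau^{1/2}$ times $1$ and $\beta^{1/2}$ respectively. That is,
$$d\prec\Lambda\tau^{1/2},\qquad\|\langle G_{0\cdot}\rangle-\mathcal G_{0\cdot}\|_2\prec\delta^{-1/2}\Lambda\tau^{1/2}.$$

Let $T=\langle A_{00}\rangle$, so that $\langle A_{jj}\rangle=e^{iq\cdot j}T$. Insert Eq. (11) for the left factor of $A$ and use Eq. (10). The result is
$$T=\tilde K\Big(\frac1{4\delta}+T\Big)+\mathcal E,\qquad\tilde K=\omega^2\sum_je^{iq\cdot j}\mathcal G_{0j}\langle\bar G_{0j}\rangle,\tag{16}$$
where
$$\mathcal E=\omega^2\sum_j\mathcal G_{0j}\Big\langle(G^j_{jj}-m)A_{j0}+(A^j_{jj}-\langle A_{jj}\rangle)\bar G_{0j}\Big\rangle.$$
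We have $\|\mathcal G_{0\cdot}\|_2\lesssim\delta^{-1/2}$ and $\|A_{\cdot0}\|_2\le\|G_{0\cdot}\|_2/\gamma$. Cauchy–Schwarz and Lemma 2 then give $\gamma\mathcal E\prec\Lambda\tau^{1/2}$.

Replacing $\langle\bar G\rangle$ by $\bar{\mathcal G}$ changes $\tilde K$ by $\prec\Lambda\tau^{1/2}$. By Eqs. (14) and (15) and the asymptotics of the Hankel function, $\omega^2|\mathcal G_{0x}|^2$ differs from
$$\frac{e^{-(1+1/\tau)|x|/\ell}}{2\pi\ell|x|}$$
by $O(|d|+\delta\ln g)$ in $\ell^1$ norm. For $|q|\le k$ the lattice sum can be replaced by an integral, with error $O(k)$. Hence
$$\tilde K-K\prec\Lambda\tau^{1/2},\qquad K=\big[(1+1/\tau)^2+q^2\ell^2\big]^{-1/2}.\tag{17}$$
Since $|\gamma T|\le{\rm Im}\,m\lesssim1$, Eq. (16) becomes
$$(1-K)\gamma T-\frac K{4\tau}\prec\Lambda\tau^{1/2}.$$
Dividing by $1-K\ge1/(1+\tau)$ gives $4\gamma T-P(q)\prec\Lambda\tau^{3/2}$. By Lemma 2 the same holds with $A_{00}$ in place of $T$. This proves Theorem 1. ∎

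## IV. Results

### A. Density of modes

In a finite box with Dirichlet conditions, $L>0$ and
$$H=L^{1/2}(1-\omega L^{-1/2}\Xi L^{-1/2})L^{1/2}.$$
By Sylvester's law of inertia, the number of modes with frequency in $(0,\omega)$ equals the number of negative eigenvalues of $H$. Thus $N(\omega)=\langle\mu_0((-\infty,0))\rangle$, where $\mu_0$ is the spectral measure of $H$ at the origin.

Replace $i\eta$ by $k^2z$, with $z$ fixed in the upper half plane. Then $h_0\prec1$ by Eq. (A2), and the derivation of Eq. (A7) applies unchanged, so $v\prec\delta^{1/2}$. Equations (12) and (13) give $s/k^2\to1+z$ and
$${\rm Im}\,m\to\frac{\pi-\arg(1+z)}{4\pi}.$$
This is the Poisson integral of the density $1/4\pi$ on $(-1,\infty)$. The measure $k^{-2}\langle\mu_0(k^2d\lambda)\rangle$ therefore converges to that density on bounded intervals. By Eq. (A2), no mass escapes to $-\infty$. This proves Theorem 2(i). ∎

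### B. Counting compact modes

Let $Q$ be a square of side $r=4\ell g^a$. Let $\mathcal N$ be the largest number of orthogonal modes with frequency in $[\omega,2\omega]$ that have at most a fraction $1/g$ of their energy outside $Q$. A grid of such squares, $O(r^{-2})$ per site, contains every disc of radius $\ell g^a$. It is therefore enough to show that $\langle\mathcal N\rangle\lesssim g^{-c}k^2r^2$.

*Truncation.* Take $n_0$ such modes $\psi_n$, with frequencies $\omega_n$ and $\|\nabla\psi_n\|=1$. Let $H$ and $G$ refer to a frequency $\omega_*\in[\omega,3\omega]$, and suppose $|1-\omega_*/\omega_n|\le\theta\le2$. For a unit vector $(c_n)$ put
$$\psi=\sum c_n\psi_n,\qquad\psi'=\sum c_n(1-\omega_*/\omega_n)\psi_n.$$
Then $H\psi=L\psi'$.

Equation (6) gives $\omega_n|\psi_n|=|L\psi_n|$ pointwise. The squared norm of $\psi_n$ outside $Q$ is therefore $O(1/g\omega^2)$. Add the energies of $\psi$ and $\psi'/\theta$ outside $Q$ to $\omega^2$ times their squared norms there. This is a nonnegative quadratic form in $(c_n)$ with trace $O(n_0/g)$. Hence it is $O(1/g)$ on a subspace of dimension at least $n_0/2$, to which we now restrict.

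Let $\phi$ and $\phi'$ be $\psi$ and $\psi'$ multiplied by a smooth cutoff that equals one on $\frac32Q$ and is supported in $2Q$. Since $r\omega\gg1$,
$$H\phi=L\phi'+f,\qquad\|f\|\lesssim kg^{-3/2},\qquad\|\nabla\phi\|=1+o(1),\qquad\|\nabla\phi'\|\lesssim\theta.\tag{18}$$
The commutator term $f$ is supported outside $Q$, so $(\phi,f)=o(1)$. Consequently
$$(\phi,H\phi)=\sum|c_n|^2(1-\omega_*/\omega_n)+o(1).\tag{19}$$

*A crude bound.* For $\omega_*=3\omega$, the form (19) is negative. Thus $\mathcal N/2$ is at most the number of negative eigenvalues of $H$ restricted to $2Q$. By the Feynman–Kac formula, this is at most $\sum_{x\in2Q}(e^{-tH})_{xx}$. Equation (A1) then gives $\langle\mathcal N^2\rangle^{1/2}\lesssim k^2r^2$.

*Narrow windows.* Choose $2a<a'<1/15$, $\tau=g^{a'}$ and a small $\epsilon>0$. Cover $[\omega,2\omega]$ by $O(1/\theta)$ windows with centres $\omega_*$ and relative width $\theta=g^{-3\epsilon}\gamma$.

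Apply Eq. (A1) to $L-2\omega_*\Xi=2H-L$, restricted to $4Q$. Except with probability $O(k^2r^2e^{-cg^{2\epsilon}})$, its lowest eigenvalue exceeds $-g^{2\epsilon}k^2$. Equivalently,
$$\|\nabla u\|^2\le2(u,Hu)+g^{2\epsilon}k^2\|u\|^2\quad\text{for all }u\text{ supported in }4Q.\tag{20}$$
By the crude bound, the exceptional events for all windows together contribute negligibly to $\langle\mathcal N\rangle$.

Equation (20) has two consequences. First, together with Eqs. (18) and (19), it gives $\|\phi\|\gtrsim g^{-\epsilon}/k$.

Second, let $w=G^\dagger u$ with $\|u\|=1$, and let $\chi$ be a cutoff equal to one on $3Q$ and supported in $4Q$. Summation by parts gives
$$(\chi w,H\chi w)\le\|w\|+Cr^{-2}\|w\|^2,\qquad\|w\|\le1/\eta.$$
Equation (20) then yields $\|\nabla(\chi w)\|\lesssim g^\epsilon k/\eta$. By duality, $\|GL\phi'\|\lesssim g^\epsilon k\theta/\eta$.

Since $1+i\eta G=GH$, these bounds and Eq. (18) give
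$$\|\phi+i\eta G\phi\|\lesssim(g^{-2\epsilon}+g^{-1/2}\tau)/k\ll\|\phi\|.$$
The compression of $\eta G$ to $2Q$ thus has at least $n_0/2$ singular values larger than $1/2$. In each window, therefore,
$$n_0\le8\eta^2\sum_{x,x'\in2Q}|G_{xx'}|^2.$$

The mean of the right side is at most $C\eta^2r^2\sum_xe^{-x^2/2r^2}\langle|G_{0x}|^2\rangle$. We evaluate this by averaging Eq. (4) over Gaussian $q$ of width $1/r$; the range $|q|>k$ is negligible. We have $P(q)\le(1+\tau q^2\ell^2/6)^{-1}$ for $q\ell\le1$, and $P(q)\le6/\tau$ otherwise. Hence
$$\langle n_0\rangle\lesssim\eta r^2\big(g^{2a-a'}\ln g+g^{-1/6+5a'/2+\epsilon}\big).$$
There are $O(g^{3\epsilon}k^2/\eta)$ windows. Summing over them, with $\epsilon$ small enough, proves Theorem 2(ii). ∎

### C. Localization length

From here on we use the standard field theory of disordered conductors [13, 14].

For $\tau\gg1$ and $q\ell\ll1$, Eq. (4) is the diffusion pole $2\eta/(2\eta+Dq^2)$ with $D=k\ell$. The density of states of $H$ is $\nu=1/4\pi$, so the bare conductance is
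$$\sigma_0=2\pi\nu D=g/2.$$
The transmission of magnons of frequency $\omega$ is determined by the equation $H\psi=0$, so this is also their conductance. Since $H$ is real, longer scales are described by the orthogonal $\sigma$-model,
$$S=\frac\sigma{16}\int d^2x\,{\rm str}(\partial Q)^2,\qquad\frac{d\sigma}{d\ln W}=-\frac1\pi+O(\sigma^{-3}).\tag{21}$$

The conductance enters $l_{\rm loc}$ exponentially, so we need it up to a bounded additive constant. Corrections of relative order $1/g$ could spoil this in two ways.

*Distances below the wavelength.* These could produce factors of $\ln(1/k)\sim g$. At large momentum $p$, however, each additional impurity line costs $\omega^2/p^2$. The only ultraviolet divergent subdiagram is the one-line self-energy, which is already summed in $s$. Higher cumulants of $\xi$ add $O(\omega^4g^3)$ to $s$. The first crossed self-energy, $\omega^4\sum_x\mathcal G_{0x}^3e^{ip\cdot x}$ with $|p|=k$, converges at both small and large distances and is $O(\delta\omega^2)$. It shifts $k\ell$ by $O(1)$.

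*Distances between $1/k$ and $\ell$.* These could produce factors of $\ln g$. Each scatterer added to a loop of size $R$ costs a factor $R/\ell$, so only loops of two scatterers can be logarithmic. They consist of the crossed diagram and two vertex corrections. For scattering from $p$ to $p'$, these carry the factors $|\mathcal G(R)|^2e^{i(p+p')\cdot R}$ and $2\,{\rm Re}[\mathcal G(R)^2e^{i(p-p')\cdot R}]$. Averaging over directions with the weight $1-\hat p\cdot\hat p'$ gives the relative correction to the transport rate,
$$\omega^2\int d^2R\,\Big[|\mathcal G|^2(J_0^2+J_1^2)+2\,{\rm Re}\,\mathcal G^2\,(J_0^2-J_1^2)\Big],\tag{22}$$
where the Bessel functions have argument $kR$. For $kR\gg1$,
$$|\mathcal G|^2\simeq\frac1{8\pi kR},\qquad{\rm Re}\,\mathcal G^2\simeq-\frac{\sin2kR}{8\pi kR},$$
$$J_0^2+J_1^2\simeq\frac2{\pi kR},\qquad J_0^2-J_1^2\simeq\frac{2\sin2kR}{\pi kR}.$$
The bracket reduces to $\cos(4kR)/4\pi^2k^2R^2$. The logarithms cancel, and Eq. (22) is $O(1/g)$. This cancellation was found for the quantum Lorentz gas by Evers, Belitz and Park [15].

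Loops of size $\ell$ and larger give the weak localization logarithm and a finite constant [16]. Therefore
$$\sigma(W)=\frac g2-\frac1\pi\ln\frac W\ell+O(1),\qquad W\gg\ell.\tag{23}$$
The flow (21) has no term of order $1/\sigma$, so integrating it down to $\sigma\sim1$ generates no power of $g$. We obtain the usual expression $l_{\rm loc}\simeq C_1\ell\,e^{\pi g/2}$ with a constant $C_1$. By Eq. (2), $e^{\pi g/2}=\sqrt{32}/k$ and $\ell/k=4/\omega^2$. Hence
$$l_{\rm loc}\simeq C_1\sqrt{32}\;\frac\ell k=\frac{16\sqrt2\,C_1}{\omega^2},\tag{24}$$
which is Eq. (3).

The exponent is fixed because $k^2$ and the scattering rate are the real and imaginary parts of one logarithm, Eq. (12). Their ratio does not depend on the strength of the disorder. A different lattice, or short-range correlations of the $\xi_x$, changes only the prefactor.

Our bare coupling $\sigma_0/16$ agrees with that of Ref. [6]. There, $\ln l_{\rm loc}$ was equated with this coupling. Equation (21) shows that a factor $16\pi$ is needed in the exponent, and the length from which the flow starts, $\ell$, supplies a further power of $\omega$.

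### D. Strips and thermal conductance

The data collapse of Ref. [7] was obtained for strips of width $W\le14$ with $\omega W\lesssim0.3$. Such strips are narrower than a wavelength, so the collapse detects the scale $1/k$. For wider strips, the quasi-one-dimensional localization length is $\lambda_W=\sigma(W)W$ [17]. We therefore predict
$$\frac{\lambda_W}W\simeq\frac1\pi\ln\frac C{\omega^2W},\qquad\ell\ll W\ll l_{\rm loc}.\tag{25}$$

For a square sample, one-parameter scaling gives $\sigma=\Phi(\omega^2W/C)$. Here $\Phi(u)\simeq\pi^{-1}\ln(1/u)$ at small $u$, and $\Phi$ decays exponentially at large $u$. The thermal conductance of the two branches is $\kappa=\pi^{-1}\int_0^\infty d\omega\,c(\omega,T)\,\sigma$, where $c$ is the specific heat of one mode. With $\ell$ and $l_{\rm loc}$ evaluated at $\omega=k_BT\ll1$,
$$\kappa\simeq\frac{k_B^2T}3\ln\frac{l_{\rm loc}}W\quad(\ell\ll W\ll l_{\rm loc}),$$
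$$\kappa\simeq\frac{k_B}\pi\sqrt{\frac CW}\int_0^\infty\Phi(u^2)\,du\quad(W\gg l_{\rm loc}).\tag{26}$$
Ballistic modes add only $W^{-1}$ times logarithms. A large harmonic sample thus has a temperature-independent thermal conductance that falls as $W^{-1/2}$.

## V. Nonvanishing Magnetization

Let $\langle\xi_x\rangle=M$ and $\alpha=1-M^2$. The effective energy becomes $s=M\omega+\alpha\omega^2\mathcal G_{00}$, which gives
$$k^2=M\omega+\frac{\alpha\omega^2}{4\pi}\ln\frac{32}{k^2},\qquad\ell=\frac{4k}{\alpha\omega^2},\qquad k\ell=\frac{4M}{\alpha\omega}+\frac1\pi\ln\frac{32}{k^2}.$$
The third cumulant of $\xi$ changes $k\ell$ by $O(M^2\ln(1/\omega))+o(1)$. When this is small and $k\ell\gg1$, the derivation of Section IV C applies. The wave number again cancels from $\ell e^{\pi k\ell/2}$, leaving
$$l_{\rm loc}\simeq\frac C{\omega^2}\exp\frac{2\pi M}{(1-M^2)\,\omega}.\tag{27}$$
This covers the whole crossover between the power law and the exponential, phonon-like regime discussed in Ref. [6]. The second branch is obtained by $M\to-M$, for as long as its $k\ell$ remains large.

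## VI. Conclusions

A magnon in the two-dimensional Mattis glass has three distinct length scales. They are the wavelength $\sim\omega^{-1}g^{-1/2}$, the mean free path $\sim\omega^{-1}g^{1/2}$, and the localization length $\sim\omega^{-2}$. We have proved the first two, together with diffusion beyond the mean free path and a lower bound on the size of the modes that excludes the earlier laws.

The exponent 2 and Eqs. (25)–(27) rest on the $\sigma$-model. The constant $C$ involves its strong coupling regime and has not been computed. Equation (25) offers a direct numerical test.

## Appendix

We prove Lemma 2. Throughout, $\gamma\ge g^{-2}$. A quantity is called negligible if all its moments are smaller than any power of $\omega$. We use the Combes–Thomas bound $|G_{0x}|\le(2/\eta)e^{-c\eta|x|}$, valid for $\eta\le1$ [18].

### 1. Heat kernel

We claim that
$$\big\langle[(e^{-tH})_{00}]^p\big\rangle^{1/p}\le C/t,\qquad0<t\le c_p/k^2.\tag{A1}$$
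The same then holds with $\omega$ replaced by any fixed multiple.

Let $w_t\asymp1/(1+t)$ be the return probability of the walk generated by $-L$. Let $\mathbf E$ denote the average over closed walks $X$ of duration $t$, and let $t_x$ be the time spent at $x$. The Feynman–Kac formula, Jensen's inequality and $\cosh u\le e^{u^2/2}$ give
$$\big\langle[(e^{-tH})_{00}]^p\big\rangle\le w_t^p\,\mathbf E\,e^{\frac12p^2\omega^2\sum_xt_x^2}\le w_t^p\,\mathbf E\,e^{\frac12p^2\omega^2t\,t_0}.$$
The second step uses $\sum_xt_x^2=\int_0^tt_{X(u)}du$, Jensen's inequality in $u$, and the invariance of closed walks under cyclic shifts.

Kac's moment formula reads $\mathbf E\,t_0^n=n!\,w_t^{-1}\int w_{u_0}\cdots w_{u_n}$, integrated over $u_0+\dots+u_n=t$. One of the $u_i$ is at least $t/(n+1)$, and $\int_0^tw_u\,du\lesssim g$. Hence
$$\mathbf E\,t_0^n\le C(n+1)^2\,n!\,(Cg)^n.$$
Since $\omega^2g=4k^2$, the exponential series converges for $t\le c_p/k^2$. This proves Eq. (A1).

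The inequality $\mu_0((-\infty,\lambda])\le e^{t\lambda}(e^{-tH})_{00}$ now gives
$$\langle\mu_0((-\infty,-\lambda])\rangle\lesssim k^2e^{-c\lambda/k^2}\ \ (\lambda\ge0),\qquad\mu_0((-\infty,\lambda])\prec\lambda\ \ (\lambda\ge k^2).\tag{A2}$$
A dyadic sum shows that $h_0\prec1$ for $\gamma\ge1$. Also, $\eta h_0$ increases with $\eta$. Lowering $\eta$ by a given factor therefore raises $h_0$ by at most that factor.

### 2. Crude bounds

Suppose $h_0\prec\bar h$ at the given damping and all larger ones, with $1\le\bar h\le g^2$. By the Ward identity, $|\partial_\eta G_{0x}|\le(h_0h_x)^{1/2}/\eta$. For $\eta'>\eta$, therefore,
$$G_{0x}(\eta)-G_{0x}(\eta')\prec\bar h\ln(\eta'/\eta),\qquad G_{0x}\prec g\bar h.\tag{A3}$$
The second bound follows from the first with $\eta'=1$.

Next we bound the kinetic energy of $\psi=Ge_0$. Write $L=2H-\tilde H$ with $\tilde H=L-2\omega\Xi$. Let $\Pi$ be the spectral projector of $\tilde H$ below $-g^2k^2$, so that $\tilde H\ge-g^2k^2-2\omega\Pi$. Equation (A2) gives $\langle\Pi_{xx}\rangle\lesssim e^{-cg^2}$. Since $g\asymp\ln(1/\omega)$, the quantity $\|\Pi\psi\|\le\sum_x|\psi_x|\Pi_{xx}^{1/2}$ is negligible. Using $(\psi,H\psi)={\rm Re}\,G_{00}$, we obtain
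$$(\psi,L\psi)\prec g\bar h+g^2\bar h/\gamma.$$

For a coordinate operator $X_i$ we have $X_i\psi=-G[X_i,L]\psi$ and $\|[X_i,L]\psi\|^2\le4(\psi,L\psi)$. Hence
$$|x|^2|G_{0x}|^2\lesssim\frac{h_x(\psi,L\psi)}\eta,\qquad\sum_x|x|^2|G_{0x}|^2\lesssim\frac{(\psi,L\psi)}{\eta^2}.\tag{A4}$$
Insert $|x|\le|x-j|+|j|$ into $A_{x0}=k^2\sum_jG_{xj}F_{jj}\bar G_{0j}$. For $\gamma\le1$ it follows that both $G_{0x}$ and $A_{x0}$ are $\prec g^C/(1+k|x|)$. There is thus a disc $B$ of radius $g^{C_0}/k$, outside which the norms $\|\cdot\|_4$ of $G_{0\cdot}$ and $A_{\cdot0}$ are $\prec1$.

Suppose that $u_x\prec U$ on a subset of $B$, where $g^{-C}\le U\le g^C$. Then, summing over that subset,
$$k^2\sum_x|u_x|^2|G_{0x}|^2\prec U^2\bar h/\gamma.\tag{A5}$$
Indeed, the sites with $|u_x|\le g^\epsilon U$ are covered by Eq. (8). Any given site violates this inequality with probability smaller than every power of $\delta$, while $k^2|B|$ is only a power of $g$.

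### 3. Fluctuations

For a function $X$ of independent signs and $p\ge2$, we use the moment inequality [19]
$$\langle|X-\langle X\rangle|^p\rangle\le C_p\Big\langle\Big(\sum_j|X-X^j|^2\Big)^{p/2}\Big\rangle.$$
Equation (9) gives
$$G^j_{0x}=G_{0x}-b_jG_{jx},\qquad b_j=\frac{2\omega\xi_jG_{0j}}{1+2\omega\xi_jG_{jj}},$$
and therefore
$$A^j_{00}-A_{00}=-b_jA_{j0}-\bar b_jA_{0j}+|b_j|^2A_{jj}.$$

By Eq. (A3), we have $|G_{jj}|\le\omega^{-1/2}$ for all $|j|\le\omega^{-3}$, except on an event of negligible probability. That event and the sites $|j|>\omega^{-3}$ contribute negligibly, by Eq. (9) and the Combes–Thomas bound. Otherwise $|b_j|\le4\omega|G_{0j}|$ and $|A_{jj}|\le\omega^{-1/2}/\gamma$. Cauchy–Schwarz then gives
$$\sum_j|G_{0x}-G^j_{0x}|^2\lesssim\delta\|G_{0\cdot}\|_4^2\|G_{x\cdot}\|_4^2,$$
$$\sum_j|A_{00}-A^j_{00}|^2\lesssim\delta\|G_{0\cdot}\|_4^2\big(\|A_{\cdot0}\|_4^2+\|A_{0\cdot}\|_4^2\big)+\frac{\omega\delta}{\gamma^2}\|G_{0\cdot}\|_4^4.$$
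Note that $A_{0j}(q)=\overline{A_{j0}(-q)}$. Consequently, for $Y\ge1$,
$$\|G_{0\cdot}\|_4\prec Y\ \Longrightarrow\ G_{0x}-\langle G_{0x}\rangle\prec\delta^{1/2}Y^2.\tag{A6}$$
If also $\|A_{\cdot0}\|_4\prec Y/\gamma$ for all $q$, then $A_{00}-\langle A_{00}\rangle\prec\delta^{1/2}Y^2/\gamma$.

### 4. Strong damping

Fix a small $b>0$, put $\gamma_0=\delta^{1-b}$, and let $\gamma_0\le\gamma\le1$.

At damping $\gamma'=g^6$, Eq. (A4) gives $G_{0x}\prec1$ for $k|x|\ge g^{-2}$. By Eq. (A3), $G_{0x}\prec\bar h$ at damping $\gamma$ for the same sites. For the remaining sites we use $G_{0x}\prec g\bar h$. Equations (A5) and (A6) then yield
$$\|G_{0\cdot}\|_4^4\prec\bar h^4/\gamma,\qquad G_{0x}-\langle G_{0x}\rangle\prec\bar h^2(\delta/\gamma)^{1/2}.\tag{A7}$$
If $\bar h\le g^{b/8}$, the fluctuation is $\prec\delta^{b/4}$. Lemma 1 applies, and so $h_0\prec1$. Starting from $\gamma=1$ and lowering $\gamma$ by a factor $g^{b/8}$ at a time, we obtain $h_0\prec1$ down to $\gamma_0$ in finitely many steps.

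We now improve the bound at $\gamma=\gamma_0$. Suppose $G_{0x}-\mathcal G_{0x}\prec U$ for all $x$. Pointwise,
$$|G|^4\le16|\mathcal G|^4+4|G-\mathcal G|^2|G|^2.$$
Lemma 1 and Eq. (A5) therefore give $\|G_{0\cdot}\|_4^4\prec1+U^2/\gamma_0$. By Eqs. (A6) and (13), $U^2$ can then be replaced by $\delta+\delta^bU^2$. After finitely many repetitions,
$$G_{0x}-\mathcal G_{0x}\prec\delta^{1/2},\qquad\|G_{0\cdot}\|_4\prec1\qquad(\gamma=\gamma_0).\tag{A8}$$

### 5. Weak damping

Let $\Gamma=k^2G$ at damping $\gamma_0$. We show, by a version of the Tomas–Stein argument, that
$$\|1_B\Gamma\|_{2\to4}\prec\gamma_0^{-2/3}.\tag{A9}$$
Since $\Gamma\Gamma^\dagger={\rm Im}\,\Gamma/\gamma_0$, it suffices to prove $\|1_B\,{\rm Im}\,\Gamma\,1_B\|_{4/3\to4}\prec\gamma_0^{-1/3}$.

Put $R=\gamma_0^{-2/3}$. From the kernel ${\rm Im}\,G_{xx'}$, split off the Hankel term of Eq. (15), restricted to $0<k|x-x'|\le R$. This near part is $\lesssim(k|x-x'|)^{-1/2}$. By Young's inequality, its $4/3\to4$ norm is $\lesssim R^{1/2}=\gamma_0^{-1/3}$, and its $2\to2$ norm is $\lesssim R^{3/2}=1/\gamma_0$.

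The remainder therefore has $2\to2$ norm $\lesssim1/\gamma_0$. By Eqs. (15) and (A8), the $L^p(B\times B)$ norm of its kernel is
$$\prec g^{C/p}(\delta^{1/2}+R^{-1/2})\lesssim g^{C/p}\gamma_0^{1/3}.$$
The term $r_x$ contributes only $k^{2/p}g^C$ here. This quantity bounds the $p'\to p$ norm of the remainder. Riesz–Thorin interpolation gives a $4/3\to4$ norm $\prec\gamma_0^{-1/3}g^{O(1/p)}$. As $p$ is arbitrary, Eq. (A9) follows.

For $\gamma\le\gamma_0$, the resolvent identity reads
$$k^2G=\Gamma\,[1+i(\gamma-\gamma_0)k^2G],$$
and the bracket has norm at most $2\gamma_0/\gamma$. In particular,
$$G_{0\cdot}(\gamma)=G_{0\cdot}(\gamma_0)+i(\gamma-\gamma_0)\Gamma G_{0\cdot}(\gamma),\qquad A_{\cdot0}=k^2GF\bar G_{0\cdot}.$$
Equations (8), (A8) and (A9), together with the bounds outside $B$, give
$$\|G_{0\cdot}\|_4\prec Y,\qquad\|A_{\cdot0}\|_4\prec Y/\gamma,\qquad Y=\gamma_0^{1/3}(\bar h/\gamma)^{1/2}.$$
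The fluctuation in Eq. (A6) is then
$$\delta^{1/2}Y^2=\delta^{1/6}\tau\,g^{2b/3}\,\bar h.$$

Let $\tau\le g^a$ and $\bar h\le g^b$, with $b$ small. Since $2a<1/6$, this fluctuation tends to zero even after multiplication by $\tau$. Lemma 1 applies, and again $h_0\prec1$. Lowering $\gamma$ by a factor $g^b$ at a time, we reach $\tau=g^a$ with $\bar h=1$. Since $b$ is arbitrarily small, Eq. (A6) and the statement following it prove Lemma 2. ∎
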